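\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\Diff}{\mathcal D}
\newcommand{\sL}{\mathsf L}
\newcommand{\ff}{\mathfrak f}
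\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{{}^t\!}

\title[The exact order of the poles of differential operators mod $p$]{Differential operators mod $p$:\\ the exact order of the poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eischen, Flander, Ghitza, Mantovan and McAndrew showed that the mod $p$ Maass--Shimura operator $\Diff^\lambda_\kappa$ on the ordinary locus of a Shimura variety of type A or C becomes entire after multiplication by $|\lambda|/2$ copies of the Hasse invariant. We determine the exact power of each partial Hasse invariant that is needed, for all weights $\kappa$ and $\lambda$ and all odd primes in their setting. The answer is a combinatorial formula for all symplectic groups and all unitary groups of signature $(n,n)$, and for other signatures when the last part of $\lambda$ is less than $p$. More generally, we classify the Hecke-equivariant differential operators on the ordinary locus, and we compute the pole order of every one that is linear over $p$-th powers.
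\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. The reductions mod $p$ of the $p$-adic Maass--Shimura operators live on the ordinary locus of a Shimura variety, and they have poles where the Hasse invariant vanishes. Each order of pole costs one factor of the Hasse invariant, and so raises the weight by about $p$. In this paper we compute these orders exactly. Throughout, $[x]\in\{0,\dots,p-1\}$ is the residue of $x\in\ZZ_{(p)}$ mod $p$.

\subsection{The model case of $\GL_2$}
Let $\Diff$ be the operator $q\,d/dq$ on mod $p$ modular forms over the ordinary locus, and let $E$ be the Hasse invariant. Katz \cite{Ka77} showed that $E\Diff$ is entire, that is, defined on the whole modular curve. The iterates often need fewer factors of $E$ than this suggests. In weight $k$,
\begin{equation}\label{eq:gl2}
\Diff^a\text{ has a pole of order }\min(a,[k+a-1])\text{ for }1\le a<p,\qquad \Diff^p=E^2\Diff .
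\end{equation}
These cancellations underlie the theta cycles of Tate and Jochnowitz \cite{Jo82}, which Edixhoven \cite{Ed92} used in the weight part of Serre's conjecture. Our aim is the analogue of \eqref{eq:gl2} in every rank.

\subsection{Symplectic and unitary groups}
Let $X$ be the geometric special fibre of a PEL Shimura variety of type A or C, at a prime of good reduction where the ordinary locus $S$ is nonempty. For a dominant weight $\kappa$ and an admissible weight $\lambda$ there is an operator $\Diff_\kappa^\lambda\colon\omega^\kappa\to\omega^{\kappa+\lambda}$ on $S$. The main theorem of Eischen, Flander, Ghitza, Mantovan and McAndrew \cite[Theorem 3.4.1]{EFGMM} says that $E^{|\lambda|/2}\Diff_\kappa^\lambda$ is entire. They raise the possibility of smaller exponents in \cite[Remark 3.4.4]{EFGMM}. The closest related results are the following.
\begin{itemize}
\item \textbf{Other primes.} Eischen and Mantovan \cite{EM} treat the $\mu$-ordinary locus, again with exponent $|\lambda|/2$. For scalar unitary weights see also de Shalit and Goren \cite{dSG}.
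\item \textbf{Siegel forms.} For scalar weight $k$ and $\lambda=(2,\dots,2)$, one factor of $E$ suffices by B\"ocherer and Nagaoka \cite{BN}, and Raum and Richter \cite{RR} study when it is needed. In degree two, Yamauchi \cite{Ya} treats $\lambda=(2,2)$ for all $\kappa$. He uses one factor if $\kappa_1-\kappa_2\le1$ and two otherwise.
\item \textbf{First-order operators and linkage.} Andreatta and Goren \cite{AG} treat Hilbert modular forms. Ortiz \cite{Or24,Or26} constructs first-order operators on flag Shimura varieties of Hodge type, and decides when those attached to simple roots are divisible by the corresponding Hasse invariant. He also obtains entire operators of higher order from homomorphisms of Verma modules.
\end{itemize}

The complement of $S$ is a union of divisors $Y_\tau$, cut out by partial Hasse invariants $E_\tau$, one for each real place $\tau$ at which the group is indefinite. Fix such a $\tau$. In case C, let $n$ be the rank of the symplectic group and put $\delta=\frac12$. In case A, let $n$ be the smaller entry of the signature at $\tau$ and put $\delta=1$. The $\tau$-component of $\lambda$ is $(\lambda_1,\dots,\lambda_n)$, and the numbers $\mu_j=\delta\lambda_j$ form a partition $\mu_\tau$. We write $\kappa_j$ for the entries of $\kappa_\tau$. In case A we write $\kappa'_j$ for those of $\kappa_{\tau^*}$, and in case C we put $\kappa'_j=0$. The full conventions are in Section~\ref{sec:background}.

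\begin{defi}\label{def:N}
A \emph{pattern} consists of nonnegative integers $w_2,\dots,w_n$, $d_1,\dots,d_n$, $B$, $B'$, with $B'=0$ in case C, that satisfy the following conditions. Put $U_j=\sum_{l>j}(w_l-d_l/\delta)$.
\begin{enumerate}
\item[(P1)] For $j\ge2$, $w_j=[\lambda_j-\sum_{l>j}w_l]$. In case C, if this residue is odd, the value $w_j=p-1$ is also permitted.
\item[(P2)] $d_j\le\delta w_j$ for $j\ge2$, and $d_1\le[\mu_1-\delta\sum_{l>1}w_l]$.
\item[(P3)] $B\le\kappa_1-\kappa_j+U_j$ and $B'\le\kappa'_1-\kappa'_j+U_j$ for $1\le j\le n$.
\item[(P4)] $d_j\le[k+\mu_j-1+\delta(U_j-j+1)]$ for $1\le j\le n$, where $k=\kappa_1+\kappa_1'-B-B'$.
\end{enumerate}
Let $N_\tau(\kappa,\lambda)$ be the largest value of $B+B'+d_1+\dots+d_n$ over all patterns.
\end{defi}

Call $\lambda$ \emph{primitive} if the last part $\mu_n$ is less than $p$ at every indefinite place. The other parts may be arbitrarily large. We write $\sigma$ for the action of Frobenius on the places.

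\begin{customthm}{A}[The optimal exponent]\label{thmA}
Let $\kappa$ be dominant and $\lambda$ admissible.
\begin{enumerate}
\item Along each irreducible component of $Y_\tau$, the operator $\Diff^\lambda_\kappa$ has a pole of order at most $N_\tau(\kappa,\lambda)$. If $\lambda$ is primitive, the order is exactly $N_\tau(\kappa,\lambda)$. In that case $\prod_\tau E_\tau^{m_\tau}\Diff_\kappa^\lambda$ is entire if and only if $m_\tau\ge N_\tau(\kappa,\lambda)$ for every indefinite $\tau$.
\item Suppose that $\mu_n\ge p$ at $\tau$, and that we are in case C or the signature at $\tau$ is $(n,n)$. Form $\lambda^-$ by subtracting $p$ from each part of $\mu_\tau$ and then adding $1$ to each part of $\mu_{\sigma\tau}$. Then $\Diff^\lambda_\kappa=E_{\sigma\tau}E_{\sigma\tau^*}\Diff^{\lambda^-}_\kappa$.
\end{enumerate}
\end{customthm}

Since $|\lambda^-|<|\lambda|$, the two parts give the pole order for \emph{every} pair $(\kappa,\lambda)$ in case C and in signature $(n,n)$. For $\GL_2$ they are the two halves of \eqref{eq:gl2}. The formula simplifies when the weights are small compared with $p$.

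\begin{coro}\label{cor:generic}
Let $m$ be the least of the numbers $\kappa_1-\kappa_j+\lambda_{j+1}$ and, in case A, $\kappa'_1-\kappa'_j+\lambda_{j+1}$, where $1\le j\le n$ and $\lambda_{n+1}=0$. Then
\[N_\tau(\kappa,\lambda)\le\mu_1+\lfloor\delta m\rfloor,\]
with equality if $\kappa_n+\kappa_n'>\delta(n-1)$ and $\kappa_1+\kappa_1'+\mu_1\le\delta p$.

For Siegel forms of scalar weight $k$ and $\lambda=(2a,\dots,2a)$ with $1\le a<p$, the pole order is $\min(a,[k+a-\frac{n+1}2])$.
\end{coro}

For example, take Siegel forms of any weight $\kappa$ and $\lambda=(2a,\dots,2a)$. The exponent in \cite{EFGMM} is $na$, and the bound in the corollary is $a+\min(a,\lfloor(\kappa_1-\kappa_n)/2\rfloor)$. So the exponent $a$ suggested in \cite[Remark 3.4.4]{EFGMM} suffices whenever $\kappa_1-\kappa_n\le1$. For other weights it generally does not, as Yamauchi found for $n=2$ and $a=1$.

Theorem~\ref{thmA} rests on a result about a much larger class of operators. Let $\Lambda$ be the character lattice of the Serre--Tate torus. Its reduction $\Lambda/p\Lambda$ is a space of matrices $T$. Let $\cV,\cW$ be the automorphic bundles attached to algebraic representations $V,W$ of the Levi subgroup over $\overline{\FF}_p$. A \emph{symbol} is a locally constant equivariant function $\phi\colon\Lambda\to\Hom(V,W)$. It defines an operator $\theta_\phi\colon\cV\to\cW$ on $S$ by $q^Tv\mapsto q^T\phi(T)v$. In Section~\ref{ss:lowering} we attach to $\tau$ an explicit cocharacter $\gamma$ and an explicit second-order operator $\sL$ on polynomials in $T$, with divided powers $\sL^{[j]}$. Let $\ff$ be the length of the $\sigma$-orbit of the real place $\tau$.

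\begin{customthm}{B}[Hecke-equivariant operators and their poles]\label{thmB}\leavevmode
\begin{enumerate}
\item Each $\theta_\phi$ is Hecke-equivariant. Conversely, a Hecke-equivariant differential operator $\cV\to\cW$ on $S$, of any order, agrees on each connected component with $\theta_\phi$ for a unique symbol $\phi$. The operator $\theta_\phi$ is linear over $p$-th powers if and only if $\phi$ factors through $\Lambda/p\Lambda$.
\item Suppose $\phi\ne0$ factors through $\Lambda/p\Lambda$. Write it as a polynomial of degree less than $p$ in each entry of $T$, and let $P_i$ be the component of $\gamma$-weight $(p^{\ff}-1)i$ of this polynomial. Along each irreducible component of $Y_\tau$, the pole order of $\theta_\phi$ is
\[\max\{\,i+j:\ \sL^{[j]}P_i\text{ does not vanish identically on }\Lambda/p\Lambda\,\}.\]
\end{enumerate}
\end{customthm}

Every operator built from the Gauss--Manin connection and bundle maps is linear over $p$-th powers. Theorem~\ref{thmB} therefore decides which Hecke-equivariant operators of this kind are entire, and it gives the pole order of every $\Diff^\lambda_\kappa$. Theorem~\ref{thmA} also lowers the weights in which \cite{EFGMM} realizes cyclotomic twists of Galois representations (Corollary~\ref{cor:galois}).

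\begin{rmk}
For operators of order zero, the criterion in Theorem~\ref{thmB}(2) is that of Koskivirta \cite{Ko} and Imai and Koskivirta \cite{IK} for sections on the stack of $G$-zips, and its general shape follows their use of the Brylinski--Kostant filtration. Section~\ref{ss:taylor} is a version in coordinates of the dictionary between differential operators and Verma modules \cite{FC,Or26}. In that dictionary $\sL$ is the action of a lowest root vector. The idea of letting functions on $\Lambda$ act on automorphic forms goes back to Katz; see \cite{Ho,GvHH}. Theorem~\ref{thmB}(1) uses Chai's local stabilizer principle \cite{Ch}.
\end{rmk}

\subsection{Limits of the results}
If $\mu_n\ge p$ at a place where the two entries of the signature differ, Definition~\ref{def:N} gives only an upper bound. The exact order is then given by Theorem~\ref{thmB}(2), which we have not turned into a combinatorial formula. We do not compute the poles of $\theta_\phi$ when $\phi$ does not factor through $\Lambda/p\Lambda$. We also do not treat primes at which $S$ is empty.

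\subsection{Organization}
Section~\ref{sec:background} fixes conventions and defines the operators. Section~\ref{sec:continuation} compares the Igusa trivialization with a regular one near $Y_\tau$ and proves Theorem~\ref{thmB}(2). Section~\ref{sec:exponent} evaluates the resulting formula for $\Diff_\kappa^\lambda$, by an induction on the rank. Section~\ref{sec:hecke} contains the classification and the application to Galois representations.

\section{Background and conventions}\label{sec:background}

\subsection{Shimura varieties and Hasse invariants}
We use the PEL data of \cite[Section 2.2]{EFGMM}, and as there we take the simple algebra to be a field $F$. It is totally real in case C and CM in case A, and $F_0$ is its maximal totally real subfield. The level is neat and hyperspecial at $p$. The prime $p$ is unramified in $F$ and splits completely in the reflex field. We do not assume that it splits in $F$. The special fibre $X$ over $\FF=\overline{\FF}_p$ is smooth, and $S$ is dense \cite{We}. We assume $\dim X>0$. Let $\cA/X$ be the universal abelian scheme, with a fixed prime-to-$p$ polarization.

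We identify the embeddings of $F$ with the homomorphisms $\rho\colon\cO_F\to\FF$. Frobenius $\sigma$ and complex conjugation $\rho\mapsto\rho^*$ act on them, the latter trivially in case C. The Hodge bundle $\omega$ and $\cH=H^1_{\rm dR}(\cA/X)$ decompose into pieces $\omega_\rho\subset\cH_\rho$. The ranks $a_\rho$ of the $\omega_\rho$ satisfy $a_{\sigma\rho}=a_\rho$. We extend each embedding $\tau$ of $F_0$ to $F$ so that $a_\tau\le a_{\tau^*}$. It is \emph{indefinite} if $n=a_\tau\ge1$.

Let $\nabla$ be the Gauss--Manin connection and $\langle\,,\rangle$ the polarization pairing. We recall the following facts; see \cite[Sections 3.1 and 3.3]{EFGMM}. The Kodaira--Spencer map $s'\cdot s\mapsto\langle s',\nabla s\rangle$ identifies $\Omega^1_X$ with $\bigoplus_\tau\mathrm{Sym}^2\omega_\tau$ in case C and with $\bigoplus_\tau\omega_\tau\otimes\omega_{\tau^*}$ in case A. The $p$-linear Frobenius $\Fr$ of $\cH$ kills $\omega$, and identifies $(\cH/\omega)^{(p)}$ with a Lagrangian subbundle $\cU$. Verschiebung identifies $\cH/\cU$ with $\omega^{(p)}$. This identification is horizontal for the connection on $\omega^{(p)}$ that kills all sections $t^{(p)}$.

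Let $h\colon\omega\to\cH/\cU=\omega^{(p)}$ be the resulting map. The \emph{partial Hasse invariant} $E_\rho$ is the determinant of $h\colon\omega_\rho\to\omega_{\sigma^{-1}\rho}^{(p)}$, and $E=\prod_\rho E_\rho$. By duality, $E_\tau$ and $E_{\tau^*}$ both have the same divisor as the determinant of $\omega_\tau\oplus\cU_\tau\to\cH_\tau$. This divisor is $Y_\tau$. It is nonempty for indefinite $\tau$, since all Ekedahl--Oort strata are nonempty \cite{VW}.

The \emph{pole order} of an operator $D$ along a component of $Y_\tau$ is the least $N\in\ZZ$ such that $E_\tau^ND$ is regular at the generic point of that component. The operators $\cV\to\cW$ that are linear over $p$-th powers form a locally free sheaf. So such an operator on $S$ is entire if and only if all its pole orders are at most $0$.

\subsection{Frames and weights}
Let $I=\{(\rho,i):1\le i\le a_\rho\}$, with $\sigma$ acting through $\rho$, and let $H=\prod_\rho\GL_{a_\rho}\subset\GL_I$. A \emph{frame} is a symplectic basis $(x,y)=(x_\alpha,y_\alpha)_{\alpha\in I}$ of $\cH$ such that the $x_{\rho,i}$ form a basis of $\omega_\rho$ and $y_{\rho,i}\in\cH_{\rho^*}$. We regard $x$ and $y$ as row vectors. An algebraic representation $V$ of $H$ gives a bundle $\cV$. A section $f$ of $\cV$ has a value $f(x)\in V$ on each basis $x$, and $f(xg)=g^{-1}f(x)$.

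Let $\MM$ be the space of symmetric $I\times I$ matrices whose nonzero blocks lie in the positions $(\rho,\rho^*)$. The group $H$ acts on it by $g\cdot T=gT\,\tp g$, and the associated bundle is $\Omega^1_X$. We use the entries of the $(\tau,\tau^*)$ blocks $T_\tau$ as coordinates, and we put $(T,Z)=\sum_\tau\operatorname{tr}(\tp T_\tau Z_\tau)$.

For a dominant weight $\kappa$, let $V_\kappa$ be the space of regular functions $f$ on $H$ with $f(bg)=\kappa(b)f(g)$ for lower triangular $b$. The group acts by right translation, and the associated bundle is $\omega^\kappa$. A weight $\lambda$ is \emph{admissible} if it occurs in the symmetric algebra of $\MM$ in characteristic zero. These are the weights onto which iterated derivatives project. By the Cauchy formulas, they correspond to families of partitions $\mu_\tau$ with at most $a_\tau$ parts. Namely, $\lambda_\tau=2\mu_\tau$ in case C, while $\lambda_\tau=\mu_\tau$ and $\lambda_{\tau^*}=(\mu_\tau,0,\dots,0)$ in case A.

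Let $\Delta_j$ be the leading $j\times j$ minor, and put $\Delta^\mu=\prod_j\Delta_j^{\mu_j-\mu_{j+1}}$. For $T\in\MM$, the function $g\mapsto\prod_\tau\Delta^{\mu_\tau}((g\cdot T)_\tau)$ lies in $V_\lambda$. Multiplication by it defines an $H$-equivariant polynomial map
\[P^\lambda_\kappa\colon\MM\to\Hom(V_\kappa,V_{\kappa+\lambda}),\qquad P^\lambda_\kappa(T)=\bigotimes_\tau P_\tau(T_\tau).\]

\subsection{Operators on the ordinary locus}
The Igusa tower $(\Ig_m)_m$ over $S$ is a torsor under $\Gamma=\prod_{\mathfrak P\mid p}\GL_{a_{\mathfrak P}}(\cO_{F,\mathfrak P})$, where $a_{\ker\rho}=a_\rho$. The embeddings $\rho$ give a map $\Gamma\to H(\FF)$. We use Serre--Tate theory \cite{Ka81} in the following form.
\begin{enumerate}
\item[(ST1)] Over $\Ig_1$ there is a frame with $\Fr y_\alpha=y_{\sigma\alpha}$ and, dually, $h(x_{\sigma\alpha})=x_\alpha^{(p)}$. At a geometric point of $S$, every frame with these properties comes from a point of $\Ig_1$. We call these \emph{Igusa frames}.
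\item[(ST2)] The completion of the tower at a closed point is a formal torus. Its characters $q^T$ are indexed by a $\ZZ_p$-lattice $\Lambda$ with an action of $\Gamma$, in which scalars act through their squares, and
\[\Lambda/p\Lambda=\{T\in\MM(\FF):T_{\sigma\alpha,\sigma\beta}=T_{\alpha\beta}^p\text{ for all }\alpha,\beta\}.\]
The extension class of $\cA[p^m]$ defines $q^T$ locally on $\Ig_m$, as a unit modulo $p^m$-th powers.
\item[(ST3)] In the Igusa frame, $\nabla y=0$ and $\nabla x=y\Omega$, where $(T,\Omega)=d\log q^T$.
\end{enumerate}
Call a polynomial on $\MM$ \emph{reduced} if it has degree less than $p$ in each coordinate. The equations in (ST2) allow us to reduce any polynomial. Counting dimensions, we see that each function on $\Lambda/p\Lambda$ is given by a unique reduced polynomial.

As $T$ runs through a basis of $\Lambda$, the forms $d\log q^T$ are a basis of $\Omega^1$. So these $q^T$ are a $p$-basis, and $\cO=\bigoplus_{T\in\Lambda/p^m\Lambda}q^T\cO^{p^m}$ on $\Ig_m$.

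\begin{defi}
A \emph{symbol} is a function $\phi\colon\Lambda/p^m\Lambda\to\Hom(V,W)$, for some $m\ge1$, with $\phi(g\cdot T)=g\phi(T)g^{-1}$ for $g\in\Gamma$. The operator $\theta_\phi$ acts on $q^T\cO^{p^m}\otimes V$ by $\phi(T)$.
\end{defi}

Equivariance makes $\theta_\phi$ descend to $S$. It is a differential operator, because it is linear over $p^m$-th powers.

The operators of \cite[Section 3.2]{EFGMM} are obtained by composing $\nabla$ with the unit root splitting, iterating, and projecting to weight $\kappa+\lambda$. By (ST3), one step sends $q^Tv$ to $q^Tv\otimes T$. Hence
\[\Diff^\lambda_\kappa=\theta_\phi\quad\text{for}\quad\phi=P^\lambda_\kappa|_{\Lambda/p\Lambda}.\]
This fixes our integral normalization. In characteristic zero the projection is unique up to a scalar. The Young symmetrizers used for it in \cite{EFGMM} may vanish mod $p$ when $p$ is small, whereas the symbol above is never zero.

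\section{Analytic continuation and pole orders}\label{sec:continuation}

We fix an indefinite place $\tau$ in this section and the next.

\subsection{Taylor expansions}\label{ss:taylor}
Let $R$ be a local $\FF$-algebra, let $\xi\in X(R)$, and let $(x,y)$ be a frame at $\xi$. Over the completed divided power neighbourhood of $\xi$, the connection identifies $\cH$ with the constant module $\xi^*\cH$ \cite[Section 4]{BO}. There $\omega$ has a unique basis of the form $x+yZ$, where $Z\in\MM$ has entries in the divided power ideal. By the Kodaira--Spencer isomorphism, these entries are divided power coordinates. A local section $f$ of $\cV$ thus has an expansion
\[f_{x,y}(Z)=f(x+yZ)\in V\otimes R\langle\!\langle Z\rangle\!\rangle .\]
Polynomials on $\MM$ form the continuous dual of $R\langle\!\langle Z\rangle\!\rangle$, under the pairing determined by $\{P,\exp(T,Z)\}=P(T)$. A polynomial $P$ with values in $\Hom(V,W)\otimes R$ defines an operator at $\xi$, namely $f\mapsto\{P,f_{x,y}\}$, where we use $x$ to trivialize $\cW$.

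\begin{lem}\label{lem:basis}
These operators lie in $\xi^*\mathcal Hom_{\cO^p}(\cV,\cW)$, and the reduced polynomials map isomorphically onto this module. In an Igusa frame, the operator defined by $P$ depends only on the restriction of $P$ to $\Lambda/p\Lambda$. If that restriction is a symbol $\phi$, the operator is $\xi^*\theta_\phi$.
\end{lem}

\begin{proof}
Choose \'etale coordinates and trivializations. The module in question is free on the partial derivatives $\partial^b$ with all $b_i<p$, and the other $\partial^b$ act as zero. The operator defined by $P$ is an $R$-linear combination of the $\partial^b$ with $|b|\le\deg P$. Its part of top order is the leading form of $P$, up to an invertible linear substitution. Such a substitution preserves the ideal generated by the $p$-th powers of the variables. The first assertion follows by passing to associated graded modules.

In an Igusa frame, (ST3) gives $dZ=\Omega$. So a section $f$ of $q^T\cO^p\otimes V$ has expansion $\exp(T,Z)f(\xi)$, and $\{P,f_{x,y}\}=P(T)f(\xi)$.
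\end{proof}

There are two kinds of change of frame. For $g\in H$ and $Y\in\MM$, the definition gives
\begin{align}
f_{xg,\;y\,\tp g^{-1}}(Z)&=g^{-1}f_{x,y}(\tp g^{-1}Zg^{-1}),\label{eq:levi}\\
f_{x,\;y-xY}(Z)&=(1-YZ)^{-1}f_{x,y}\big(Z(1-YZ)^{-1}\big).\label{eq:unip}
\end{align}
For the second, note that $x+(y-xY)Z=\big(x+yZ(1-YZ)^{-1}\big)(1-YZ)$. By \eqref{eq:levi}, the operator defined by $P$ in the frame $(xg,y\,\tp g^{-1})$ is defined in the frame $(x,y)$ by
\[(g*P)(T)=g\,P(g^{-1}\cdot T)\,g^{-1}.\]

\subsection{The lowering operator}\label{ss:lowering}
Let $\gamma_\tau(u)\in H$ be $\diag(u,1,\dots,1)$ in the factors $\tau$ and $\tau^*$, and the identity elsewhere. Put
\[\gamma(u)=\prod_{i=0}^{\ff-1}\gamma_{\sigma^i\tau}(u^{p^i}).\]
A polynomial $P$ has \emph{$\gamma$-weight} $m$ if $\gamma(u)*P=u^{-m}P$.

Let $\epsilon\in\MM$ have the coordinate $(\epsilon_\tau)_{11}=1$ and all other coordinates $0$. We define
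\[\exp(z\sL)=\sum_{j\ge0}z^j\sL^{[j]}\]
to be the transpose of the substitution \eqref{eq:unip} for $Y=z\epsilon$. Thus $P$ in the frame $(x,y-zx\epsilon)$ and $\exp(z\sL)P$ in the frame $(x,y)$ define the same operator. Conjugating by $g*$ replaces $\epsilon$ with $g\cdot\epsilon$. Hence $\sL^{[j]}$ commutes with the stabilizer of $\epsilon$, and it lowers $\gamma$-weights by $2j$.

To make this explicit, write
\[e=(T_\tau)_{11},\qquad r_l=(T_\tau)_{l1},\qquad r'_l=(T_\tau)_{1l}\qquad(l\ge2),\]
with partial derivatives $\partial$, $\partial_l$, $\partial'_l$. In case C we have $r'=r$ and $\partial_l'=\partial_l$, and these variables are counted only once. Multiplication by the entries $Z_{11},Z_{l1},Z_{1l}$ of $Z_\tau$ is transpose to $\partial,\delta\partial_l,\delta\partial'_l$ respectively.

First replace the factor $(1-YZ)^{-1}$ in front of \eqref{eq:unip} by the scalar $(1-zZ_{11})^{-k}$. The transpose is then a one-parameter group $\exp(z\sL_k)$ acting on scalar polynomials over $\ZZ_{(p)}$. So $\sL_k^{[j]}=\sL_k^j/j!$, and differentiating at $z=0$ gives
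\begin{equation}\label{eq:Lk}
\sL_k=(e\partial+\mathcal E+k)\partial+\square,\qquad \square=\delta^2\sum_{l,m\ge2}(T_\tau)_{lm}\,\partial_l\partial'_m ,
\end{equation}
where $\mathcal E$ is the Euler operator in the variables $r,r'$. Note that
\begin{equation}\label{eq:shift}
\partial\sL_k=\sL_{k+1}\partial,\qquad\partial_l\sL_k=\sL_{k+1}\partial_l,\qquad\partial'_l\sL_k=\sL_{k+1}\partial'_l .
\end{equation}

In general, let $\mathsf n(\zeta)\in H$ differ from the identity only in the first rows of the factors $\tau$ and $\tau^*$, which are $(1,\zeta_2,\dots)$ and $(1,\zeta_2',\dots)$. Then
\[(1-z\epsilon Z)^{-1}=\gamma_\tau(1-zZ_{11})^{-1}\mathsf n(\zeta),\qquad\zeta_l=zZ_{l1},\quad\zeta'_l=zZ_{1l}.\]
Let $\ell$ be a linear form on $V$ with $\ell\circ\gamma_\tau(u)=u^k\ell$. Write $\ell\circ\mathsf n(\zeta)=\sum_b\zeta^b\ell_b$. Here the multi-index $b$ has entries $b_l$ and, in case A, also $b'_l$. From now on $\partial^b$ is the corresponding derivative in $r,r'$. For a scalar polynomial $Q$, transposing gives
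\begin{equation}\label{eq:vector}
\exp(z\sL)(Q\,\ell)=\sum_b(\delta z)^{|b|}\,\exp(z\sL_k)(\partial^bQ)\;\ell_b .
\end{equation}

The next identity will be used twice. In it, $G^{[i]}$ means $G^i/i!$.

\begin{lem}\label{lem:shift}
Let $G_k=G_0+k\partial$ be operators on a $\QQ$-vector space with $\partial G_k=G_{k+1}\partial$. Let $J$ be an operator of degree $-2$ on a graded $\QQ$-vector space. Define $\mathsf G(\beta\otimes Q)=J\beta\otimes Q+\beta\otimes G_{k+m}Q$ for $\beta$ of degree $m$. Then
\[\mathsf G^{[i]}(\beta\otimes Q)=\sum_{d=0}^iJ^{[d]}\beta\otimes G^{[i-d]}_{k+m-d}Q .\]
\end{lem}

\begin{proof}
Telescoping gives $G_{K+1}^s-G_K^s=\sum_aG_{K+1}^a\partial G_K^{s-1-a}=s\,\partial G_K^{s-1}$. That is, $G_{K+1}^{[s]}=G_K^{[s]}+\partial G_K^{[s-1]}$. Now apply $\mathsf G$ to the right side of the formula for $i$. With $K=k+m-d$ and $s=i+1-d$, the operator accompanying $J^{[d]}\beta$ is
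\[d\,G_{K+1}^{[s]}+(G_K-d\,\partial)G_K^{[s-1]}=(d+s)G_K^{[s]}=(i+1)G_K^{[s]}.\]
The lemma follows by induction on $i$.
\end{proof}

Take $J=\square$ and $G_k=(e\partial+k)\partial$. Let $Q$ be free of $e$ and homogeneous of degree $m$ in $r,r'$. Then
\begin{equation}\label{eq:monomial}
\sL_k^{[i]}(e^AQ)=\sum_{d+g=i}d!\binom Ad\binom{k+m-g+A-1}{d}e^{A-d}\,\square^{[g]}Q .
\end{equation}

\begin{lem}\label{lem:props}
Over $\FF$, the operators $\sL_k^{[j]}$ and $\sL^{[j]}$ do not raise the degree in any of the variables $e,r_l,r'_l$. They commute with multiplication by the other coordinates and by all $p$-th powers.
\end{lem}

\begin{proof}
By \eqref{eq:vector} it suffices to treat $\sL_k^{[j]}$, and by \eqref{eq:monomial} only the $p$-th powers need comment. The terms with $d\ge p$ vanish. The remaining numerical coefficients depend only on $A$ and $m$ mod $p$. Finally, $\square^{[g]}$ is a combination of products of operators $(\partial_l^c/c!)(\partial'_m)^c$. Such an operator is zero mod $p$ if $c\ge p$, and is a polynomial in derivations if $c<p$.
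\end{proof}

\subsection{The Igusa frame near the Hasse divisor}
Let $\eta$ be the generic point of a component of $Y_\tau$. Let $O$ be the set of embeddings $\sigma^i\tau$ and $\sigma^i\tau^*$ of $F$.

\begin{lem}\label{lem:generic}
At $\eta$, the invariant $E_\rho$ vanishes only for $\rho\in\{\tau,\tau^*\}$. For large $m$, the kernel of the iterate $h^m$ on $\omega_\rho\otimes k(\eta)$ is a line if $\rho\in O$, and is zero otherwise.
\end{lem}

\begin{proof}
Work over $k(\eta)$ with the pulled-back connection. Let $K_\rho=\omega_\rho\cap\cU$ be the kernel of $h$ on $\omega_\rho$. It is nonzero if and only if $K_{\rho^*}$ is. Suppose that $s\in\omega_\rho$ satisfies $h(s)=t^{(p)}$ for some $t$, possibly zero. Then $\nabla s$ has values in $\cU$, so $\langle s',\nabla s\rangle=0$ for all $s'\in K_{\rho^*}$. In other words, the Kodaira--Spencer isomorphism sends $s'\cdot s$ into the conormal space at $\eta$, which is a line.

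Since $K_\tau$ and $K_{\tau^*}$ are nonzero, this has three consequences. They are both lines. All other $K_\rho$ vanish. For $\rho\in\{\tau,\tau^*\}$, the image $h(\omega_\rho)$ contains no nonzero vector $t^{(p)}$.

The kernel of $h^{m+1}$ on $\omega_\rho$ is $h^{-1}(K^{(p)})$, where $K$ is the kernel of $h^m$ on $\omega_{\sigma^{-1}\rho}$. Suppose $\dim K\le1$. Then this preimage is $K_\rho$ if $\rho\in\{\tau,\tau^*\}$, and otherwise it has the same dimension as $K$. The lemma follows by induction on $m$.
\end{proof}

Let $C$ be an algebraic closure of the fraction field of $\cO_{X,\eta}$. Extend the valuation to $C$, normalized by $v(E_\tau)=1$, and let $R$ be the valuation ring. The valuation of a vector is the least valuation of its coordinates in an $R$-basis.

\begin{prop}\label{prop:frame}
There are $u,z\in C$ with $v(u)=1/(p^{\ff}-1)$ and $v(z)=-1$, and a frame $(x,y)$ over $R$, such that $\big(x\gamma(u),\,(y-zx\epsilon)\gamma(u)^{-1}\big)$ is an Igusa frame over $C$.
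\end{prop}

\begin{proof}
The equation $\Fr y=y$ is \'etale, and $R$ is strictly henselian. So its solutions in $\cH_R$ correspond bijectively to its solutions in the special fibre. Now $\Fr$ on $\cH/\omega$ is dual to $h$. By Lemma~\ref{lem:generic}, the integral solutions therefore have $\cO_F/\mathfrak P$-codimension one among the solutions over $C$ when $\mathfrak P=\ker\rho$ with $\rho\in O$. They have codimension zero for the other $\mathfrak P$. So we can choose an Igusa frame $(\tilde x,\tilde y)$ in which every $\tilde y_\alpha$ is integral, except for $\alpha=(\rho,1)$ with $\rho\in O$.

All the $\tilde x_\alpha$ are integral. Indeed, $h(\tilde x_{\sigma\alpha})=\tilde x_\alpha^{(p)}$ gives $p\,v(\tilde x_\alpha)\ge v(\tilde x_{\sigma\alpha})$, so the least of these valuations is nonnegative. The integral pairs $(\tilde x_\alpha,\tilde y_\alpha)$ have a unimodular Gram matrix, so they span an orthogonal direct summand of $\cH_R$. We keep them as part of $(x,y)$. The orthogonal complement is spanned over $C$ by the $\tilde x_{\rho,1}$ and $\tilde y_{\rho,1}$ with $\rho\in O$. We work in it and drop the index $1$.

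Write $\tilde x_\rho=u_\rho x_\rho$ with $v(x_\rho)=0$. Then $h(x_{\sigma\rho})=(u_\rho^p/u_{\sigma\rho})x_\rho^{(p)}$, so
\[p\,v(u_\rho)-v(u_{\sigma\rho})=v(E_{\sigma\rho}).\]
The right side is $1$ if $\sigma\rho\in\{\tau,\tau^*\}$, and $0$ otherwise. The unique solution is $v(u_\rho)=p^i/(p^{\ff}-1)$ for $\rho\in\{\sigma^i\tau,\sigma^i\tau^*\}$ and $0\le i<\ff$. After rescaling the $x_\rho$ by units, we may assume $u_\rho=u^{p^i}$ for a single $u$.

Put $y'_\rho=u_\rho\tilde y_\rho$, so that $\langle x_\rho,y'_\rho\rangle=1$. Then $y'_\rho$ is a multiple of $x_{\rho^*}$ plus an integral vector whose class in $\cH/\omega$ has valuation $0$. Since $\Fr$ kills $\omega$ and embeds $(\cH/\omega)^{(p)}$ as a subbundle, $v(\Fr y'_\rho)=0$. But $\Fr y'_\rho=(u_\rho^p/u_{\sigma\rho})y'_{\sigma\rho}$. Hence $v(y'_\rho)=-v(E_\rho)$ for all $\rho\in O$.

For $\rho\ne\tau,\tau^*$ we take $y_\rho=y'_\rho$. Choose $z$ so that $y_\tau=y'_\tau+zx_{\tau^*}$ is integral. Then $v(z)=-1$. In case A, the vector $y_{\tau^*}=y'_{\tau^*}+zx_\tau$ is integral too, because its pairings with the basis vectors $x_{\tau^*}$ and $y_\tau$ are $\pm1$ and $0$. This completes the frame.
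\end{proof}

\subsection{The pole formula}
Let $P$ be any polynomial over $\FF$ that restricts to a symbol $\phi$. By Lemma~\ref{lem:basis} and the rules for changing frames, $\theta_\phi$ is defined in the frame $(x,y)$ of Proposition~\ref{prop:frame} by the polynomial
\begin{equation}\label{eq:key}
\exp(z\sL)\big(\gamma(u)*P\big).
\end{equation}
Call a coordinate \emph{outer} if it lies in the first row or column of some $T_{\sigma^i\tau}$, and \emph{inner} otherwise. The inner coordinates have $\gamma$-weight zero and are permuted by $\sigma$. The \emph{inner relations} are the polynomials $T_{\alpha\beta}^p-T_{\sigma\alpha,\sigma\beta}$ with $T_{\alpha\beta}$ inner.

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Let $P$ be the reduced polynomial of $\phi$. For $c\in\FF_{p^{\ff}}^\times$, the element $\gamma(c)$ lies in the image of $\Gamma$. So it fixes $P$, by uniqueness. Hence all $\gamma$-weights of $P$ are divisible by $p^{\ff}-1$, and \eqref{eq:key} equals
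\[\sum_{i,j}u^{-(p^{\ff}-1)i}z^j\,\sL^{[j]}P_i .\]

Multiples of the inner relations define the zero operator in the Igusa frame. The same is then true in the frame $(x,y)$, because the invertible map \eqref{eq:key} commutes with multiplication by inner coordinates. By Lemma~\ref{lem:props}, $\sL^{[j]}P_i$ has degree less than $p$ in each outer coordinate. The inner relations therefore replace it by a reduced polynomial $P_{i,j}$ of the same $\gamma$-weight $(p^{\ff}-1)i-2j$. We have $P_{i,j}=0$ exactly when $\sL^{[j]}P_i$ vanishes on $\Lambda/p\Lambda$.

The scalar in front of $P_{i,j}$ has valuation $-(i+j)$. Terms with the same value of $i+j$ have distinct $\gamma$-weights, so they cannot cancel. The reduced polynomials over $R$ correspond exactly to the integral operators, by Lemma~\ref{lem:basis}. So $\theta_\phi$ has valuation $-\max\{i+j:P_{i,j}\ne0\}$ at $\eta$.
\end{proof}

\section{The exponent for the operators $\Diff^\lambda_\kappa$}\label{sec:exponent}

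Most of this section is devoted to the following statement about polynomials over $\FF$:
\begin{equation}\label{eq:degree}
\max\{N:\sL^{[N]}P_\tau\ne0\}=N_\tau(\kappa,\lambda).
\end{equation}
Until Section~\ref{ss:proofA} we omit the factors of $H$ and $\MM$ at the other places, and we write $\mu=\mu_\tau$.

\subsection{Reduction to scalar polynomials}
Let $\Sigma$ be the set of matrices $T_\tau$ whose columns beyond the $n$-th vanish and whose block $((T_\tau)_{lm})_{2\le l,m\le n}$ is the identity. On $\Sigma$ we have
\[\Delta_j=e-\sum_{l=2}^jr_lr'_l,\qquad\square=\delta^2\sum_{l=2}^n\partial_l\partial'_l .\]
Let $\ell$ denote evaluation at the identity, on $V_\kappa$ or on $V_{\kappa+\lambda}$. Then $\ell\circ P_\tau=\Delta^\mu\ell$. The operator $\sL^{[N]}$ commutes with composition on the left by $\ell$. So \eqref{eq:vector} and \eqref{eq:shift} give
\begin{equation}\label{eq:component}
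\ell\circ\sL^{[N]}P_\tau=\sum_{|b|+i=N}\delta^{|b|}\big(\partial^b\sL^{[i]}_{\kappa_1+\kappa_1'-|b|}\Delta^\mu\big)\,\ell_b .
\end{equation}

Call $b$ \emph{allowed} if $b_2+\dots+b_l\le\kappa_1-\kappa_l$ and $b'_2+\dots+b'_l\le\kappa'_1-\kappa'_l$ for all $l$. In case C we put $b'_l=0$. Lowering the entries of an allowed multi-index keeps it allowed.

\begin{lem}\label{lem:allowed}
The forms $\ell_b$ with $b$ allowed are linearly independent on $V_\kappa$, and the others vanish.
\end{lem}

\begin{proof}
It suffices to treat one factor $\GL_a$. Up to a power of the determinant, $V_\kappa$ is spanned by the products that contain, for each $j<a$, exactly $\kappa_j-\kappa_{j+1}$ minors taken from the first $j$ rows \cite[II.14.20]{Ja}. At $\mathsf n(\zeta)$, the nonzero minors from the first $j$ rows are $1$ and the $\pm\zeta_l$ with $l>j$. So each product restricts to zero or, up to sign, to a monomial. The variables $\zeta_2,\dots,\zeta_l$ can come only from the $\kappa_1-\kappa_l$ minors with $j<l$. Assigning the variables in increasing order shows that this is the only constraint.
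\end{proof}

\begin{lem}\label{lem:slice}
Suppose $\Phi=\sL^{[N]}P_\tau$ is nonzero. Then $\ell\circ\Phi$ is nonzero on $\Sigma$, and $\Phi(\diag(e,1,\dots,1))$ is not divisible by $e^{\mu_n+1}$.
\end{lem}

Here and below, diagonal matrices are padded with zero columns if necessary.

\begin{proof}
We have $\Phi(g\cdot T)=g\Phi(T)g^{-1}$ whenever $g$ fixes $\epsilon$. This applies to all upper unipotent $g$, and to all $g$ whose factors are $\diag(1,g_0)$ with $g_0$ lower triangular. Elements of the second kind scale $\ell$. By \eqref{eq:component}, $\ell\circ\Phi$ depends only on the first $n$ columns. The translates of $\Sigma$ by elements of the second kind are dense in the space of these columns. So if $\ell\circ\Phi$ vanishes on $\Sigma$, it vanishes identically. In that case every function in the image of every $\Phi(T)$ vanishes on the upper unipotent group. It then vanishes on the big cell, and $\Phi=0$.

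A matrix in $\Sigma$ equals $\mathsf n(\zeta)\cdot\diag(\Delta_n,1,\dots,1)$, with $\zeta=r'$ and $\zeta'=r$. If the second assertion failed, $\ell\circ\Phi|_\Sigma$ would therefore be divisible by $\Delta_n^{\mu_n+1}$. But by Lemma~\ref{lem:props}, its degree in $r_n$ is at most that of $\Delta^\mu$, which is that of $\Delta_n^{\mu_n}$. This is a contradiction. If $n=1$, use the degree in $e$ instead.
\end{proof}

\subsection{Induction on the rank}
We now work on $\Sigma$. Let $\cR_j$ be the polynomial ring over $\FF$ in $e$ and the $r_l,r'_l$ with $l\le j$. For integers $B,B'$, say that $\Psi$ \emph{reaches} $(B,B')$ if $\partial^b\Psi\ne0$ for some allowed $b$ with $\sum b_l\ge B$ and $\sum b'_l\ge B'$. By lowering $b$, we may then assume that these sums equal $\max(B,0)$ and $\max(B',0)$. The polynomials that do not reach $(B,B')$ form a vector space. In view of \eqref{eq:component} and the last two lemmas, \eqref{eq:degree} follows from the case $j=n$ of the next proposition.

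\begin{prop}\label{prop:induction}
Let $1\le j\le n$, let $\mu$ be a partition with at most $j$ parts, and let $k,B,B'$ and $i\ge0$ be integers. Then $\sL_k^{[i]}\Delta^\mu$ reaches $(B,B')$ if and only if there are nonnegative integers $w_2,\dots,w_j,d_1,\dots,d_j$ with $\sum d_l=i$ that satisfy \textup{(P1)--(P4)}, for this value of $k$, for $\lambda=\mu/\delta$, and with $j$ in place of $n$.
\end{prop}

The proof removes the variables $r_j,r'_j$ and uses three lemmas. For $j\ge2$, put $s=\Delta_{j-1}$. Put $t=r_j$ in case C and $t=r_jr'_j$ in case A, so that $\Delta_j=s-t^{1/\delta}$. A polynomial \emph{of type $w$} is a linear combination of the monomials $s^gt^{w-g/\delta}$ with $0\le g\le\delta w$.

\begin{lem}\label{lem:product}
If $\beta$ has type $w$ and $Q\in\cR_{j-1}$, then
\[\sL_k^{[i]}(\beta Q)=\sum_{0\le d\le\min(i,\delta w)}\big(\sL_k^{[d]}\beta\big)\big(\sL^{[i-d]}_{k+2\delta w-d}Q\big).\]
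\end{lem}

\begin{proof}
Lift to $\ZZ_{(p)}$ and work over $\QQ$. In the coordinates $(\Delta_m,r,r')$, the derivative in $\Delta_m$ is still $\partial$, and
\begin{equation}\label{eq:coords}
\sL_k=\big(\Delta_m\partial+\mathcal E_{>m}+k-\delta(m-1)\big)\partial+\delta^2\sum_l\partial_l\partial'_l .
\end{equation}
Here $\mathcal E_{>m}$ is the Euler operator in the $r_l,r'_l$ with $l>m$. For $m=1$ this is \eqref{eq:Lk}. To pass from $m-1$ to $m$, substitute $\partial_m-\delta^{-1}r'_m\partial$ for $\partial_m$ and $\partial'_m-\delta^{-1}r_m\partial$ for $\partial'_m$, and expand.

Take $m=j-1$. Since $(2s\partial+\mathcal E_{>j-1})\beta=2\delta w\beta$, the Leibniz rule gives
\[\sL_k(\beta Q)=(\sL_k\beta)Q+\beta\,\sL_{k+2\delta w}Q .\]
Moreover $\sL_k\beta$ has type $w-1/\delta$. Give type $w$ the degree $2\delta w$, and apply Lemma~\ref{lem:shift} with $J=\sL_k$ on $\QQ[s,t]$. Its hypothesis holds by \eqref{eq:shift}.
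\end{proof}

Let $A=[\mu_j]$. We cut $\Delta_j^A$ into pieces of degree less than $p$ in $t$. In case A, or if $2A<p$, there is a single piece $\beta^{(w)}=\Delta_j^A$, of type $w=A/\delta$. Otherwise put $p'=(p-1)/2$. The binomial theorem gives
\begin{equation}\label{eq:split}
\Delta_j^A=s^{A-p'}\beta^{(p-1)}+t^p\beta^{(2A-p)},\qquad\beta^{(p-1)}=\sum_{G=0}^{p'}(-1)^G\binom AGs^{p'-G}t^{2G},
\end{equation}
where $\beta^{(w)}$ has type $w$. In all cases, the types that occur are exactly the values of $w_j$ permitted by (P1). All coefficients of each $\beta^{(w)}$ are nonzero, since $A<p$.

\begin{lem}\label{lem:pieces}
Put $\psi=k+\mu_j-1-\delta(j-1)$. Each piece $\beta=\beta^{(w)}$ satisfies $\sL_k^{[d]}\beta=\binom\psi d\partial^d\beta$ for $0\le d\le\delta w$.
\end{lem}

\begin{proof}
We first show that $\sL_k-\psi\partial$ kills $\beta$. It kills $\Delta_j^A$, by \eqref{eq:coords} with $m=j$. It commutes with $t^p$ and does not raise the degree in $t$. So it kills both summands in \eqref{eq:split}, and hence $\beta^{(2A-p)}$. For $\beta^{(p-1)}$ we compute directly. On $\FF[s,t]$, equation \eqref{eq:coords} gives
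\[\sL_k-\psi\partial=\big(s\partial_s+t\partial_t-A+\tfrac32\big)\partial_s+\tfrac14\partial_t^2 .\]
For $0\le G<p'$, the coefficient of $s^{p'-G-1}t^{2G}$ in the image of $\beta^{(p-1)}$ is $(-1)^G\binom AG$ times
\[(p'-G)\big(p'+G-A+\tfrac12\big)-(A-G)\big(G+\tfrac12\big)=(p'-A)\big(p'+\tfrac12\big).\]
This is zero in $\FF$.

By \eqref{eq:shift}, $\sL_k\partial^d\beta=\partial^d\sL_{k-d}\beta=(\psi-d)\partial^{d+1}\beta$. The lemma follows, since $d!$ is invertible for $d\le\delta w<p$.
\end{proof}

\begin{lem}\label{lem:reach}
Let $\beta=\beta^{(w)}$ be a piece, and put $u_d=w-d/\delta$. Let $Q_d\in\cR_{j-1}$ for $0\le d\le\delta w$. Then $\Psi=\sum_d(\partial^d\beta)Q_d$ reaches $(B,B')$ if and only if $B\le\kappa_1-\kappa_j$, $B'\le\kappa'_1-\kappa'_j$, and some $Q_d$ reaches $(B-u_d,B'-u_d)$.
\end{lem}

\begin{proof}
The polynomial $\partial^d\beta$ has type $u_d$, and its coefficient of $t^{u_d}$ is nonzero. Hence $\Psi=\sum_dt^{u_d}\tilde Q_d$, where $\tilde Q_d=\sum_{g\ge0}c_{d,g}s^gQ_{d-g}$ with $c_{d,g}\in\FF$ and $c_{d,0}\ne0$. The inverse of this triangular substitution has the same form. By the Leibniz rule, if $sQ$ reaches $(B,B')$, then $Q$ reaches $(B-1/\delta,B'-1/\delta)$. Therefore some $Q_d$ reaches $(B-u_d,B'-u_d)$ if and only if some $\tilde Q_d$ does.

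Let $\bar b$ be $b$ with its entries of index $j$ removed. Since $u_d<p$, we have $\partial^b\Psi\ne0$ exactly when $\partial^{\bar b}\tilde Q_d\ne0$ for some $d$ with $u_d\ge b_j,b'_j$. This proves necessity. For sufficiency, take an allowed $\bar b$ with $\partial^{\bar b}\tilde Q_d\neq0$ whose sums are $\max(B-u_d,0)$ and $\max(B'-u_d,0)$. Choose $b_j,b'_j\in\{0,\dots,u_d\}$ to bring the sums up to $\max(B,0)$ and $\max(B',0)$. The resulting $b$ is allowed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
Let $j=1$. By \eqref{eq:monomial}, $\sL_k^{[i]}e^{\mu_1}$ is nonzero if and only if $i\le[\mu_1]$ and $i\le[k+\mu_1-1]$. A nonzero element of $\cR_1$ reaches $(B,B')$ if and only if $B,B'\le0$. These are the conditions (P2), (P4) and (P3).

Let $j\ge2$, and write $\Delta^\mu=\Delta_j^{\mu_j}Q$. All our operators commute with $p$-th powers, so we may replace $\Delta_j^{\mu_j}$ by $\Delta_j^A$. In the situation of \eqref{eq:split}, the image of $\Delta_j^AQ$ under $\partial^b\sL_k^{[i]}$ has the form $\Psi_0+t^p\Psi_1$, with one term from each piece. Both $\Psi_0$ and $\Psi_1$ have degree less than $p$ in $t$, so the two terms cannot cancel. Thus, in all cases, $\sL_k^{[i]}\Delta^\mu$ reaches $(B,B')$ if and only if $\sL_k^{[i]}(\beta^{(w)}s^cQ)$ does for some permitted $w$. Here $c=A-p'$ for the first piece in \eqref{eq:split}, and $c=0$ otherwise.

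In each case $c\equiv\mu_j-\delta w\pmod p$. So $s^cQ=\Delta^{\tilde\mu}$ for a partition $\tilde\mu$ with at most $j-1$ parts, and $\tilde\mu_l\equiv\mu_l-\delta w$ for $l<j$. Lemmas \ref{lem:product} and \ref{lem:pieces} give
\[\sL_k^{[i]}\big(\beta^{(w)}s^cQ\big)=\sum_{0\le d\le\min(i,\delta w)}\big(\partial^d\beta^{(w)}\big)\binom\psi d\,\sL^{[i-d]}_{k+2\delta w-d}\Delta^{\tilde\mu}.\]
Apply Lemma~\ref{lem:reach}, and put $w_j=w$ and $d_j=d$. The inequalities in that lemma are (P3) at the index $j$. The coefficient $\binom\psi d$ is nonzero if and only if $d\le[\psi]$, which is (P4) at the index $j$. The remaining condition is that $\sL^{[i-d]}_{k+2\delta w-d}\Delta^{\tilde\mu}$ reaches $(B-u_d,B'-u_d)$. We have
\[\tilde\mu_l\equiv\mu_l-\delta w_j,\qquad(k+2\delta w-d)+\tilde\mu_l\equiv k+\mu_l+\delta u_d\pmod p .\]
So the induction hypothesis turns this condition into (P1)--(P4) at the indices $l<j$.
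\end{proof}

\subsection{Proof of the main theorem}\label{ss:proofA}
A nonzero polynomial can define the zero operator. So we must still check that the top term found in \eqref{eq:degree} contributes to the pole.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $P=P^\lambda_\kappa$ and $N=N_\tau(\kappa,\lambda)$. The polynomial $P$ is $H$-equivariant, and $\sL$ acts only on its factor $P_\tau$. So by \eqref{eq:degree}, the polynomial \eqref{eq:key} is $\sum_{j\le N}z^j\sL^{[j]}P$. Each $\sL^{[j]}P$ defines an integral operator, so the pole order is at most $N$.

Now let $\lambda$ be primitive. We reduce $P$ by repeatedly replacing $T_{\alpha\beta}^p$ with $T_{\sigma\alpha,\sigma\beta}$. Such a replacement lowers the $\gamma$-weight if $T_{\sigma\alpha,\sigma\beta}$ is one of $e,r_l,r'_l$, and preserves it otherwise. Let $\mathfrak a$ be the ideal generated by the $T_{\alpha\beta}^p$ in the first case and the $T_{\alpha\beta}^p-T_{\sigma\alpha,\sigma\beta}$ in the second. Since $P$ has $\gamma$-weight zero, the component $P_0$ of the reduced polynomial satisfies $P_0\equiv P$ mod $\mathfrak a$. The generators of $\mathfrak a$ commute with $\sL^{[N]}$, by Lemma~\ref{lem:props}. Hence
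\[\sL^{[N]}P_0\equiv\sL^{[N]}P\pmod{\mathfrak a}.\]

Substitute $\diag(e^{p^i},1,\dots,1)$ for $T_{\sigma^i\tau}$ when $0\le i<\ff$, and $\diag(1,\dots,1)$ for the other blocks. This maps $\mathfrak a$ into the ideal $(e^{p^{\ff}})$ of $\FF[e]$. The factors of $\sL^{[N]}P$ outside the orbit of $\tau$ become nonzero constants. Apply Lemma~\ref{lem:slice} to the factor at $\tau$, and with $N=0$ to the other factors in its orbit. It shows that the image of $\sL^{[N]}P$ vanishes at $e=0$ to order at most
\[\sum_{i=0}^{\ff-1}p^i\mu_{\sigma^i\tau,n}\le p^{\ff}-1 .\]
So $\sL^{[N]}P_0$ is nonzero mod $\mathfrak a$. As in the proof of Theorem~\ref{thmB}(2), it is congruent to a reduced polynomial modulo the inner relations, and these lie in $\mathfrak a$. Therefore $\sL^{[N]}P_0$ does not vanish on $\Lambda/p\Lambda$, and Theorem~\ref{thmB}(2) shows that the pole order is at least $N$. The last assertion of (1) follows, because the invariants $E_{\tau'}$ at the other real places are units at $\eta$ (Lemma~\ref{lem:generic}).

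For (2), note that $(\det T_\tau)^p=\det T_{\sigma\tau}$ on $\Lambda/p\Lambda$, and that the partial Hasse invariants equal $1$ in an Igusa frame. So the two sides have the same target and the same symbol.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Consider a term of \eqref{eq:component} that is nonzero on $\Sigma$, and put $B=\sum b_l$ and $B'=\sum b'_l$. By \eqref{eq:shift}, $\partial^b\Delta^\mu\ne0$. The total degree of $\Delta^\mu$ in $r_{j+1},\dots,r_n$ is $\lambda_{j+1}$. Since $b$ is allowed, we get $B\le\kappa_1-\kappa_j+\lambda_{j+1}$ for all $j$, and likewise for $B'$.

Give $e$ degree $1$ and the $r_l$ degree $\delta$, and in case A give the $r'_l$ degree $0$. Then $\Delta^\mu$ has degree $\mu_1$ and $\sL_k$ has degree $-1$. So $i\le\mu_1-\delta B$, and by symmetry $i\le\mu_1-\delta B'$. Thus $B+B'+i$ is at most $\mu_1+B/2$ in case C, and at most $\mu_1+\min(B,B')$ in case A. This proves the bound.

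Under the stated inequalities we have $\lambda_1<p$, so $w_j=\lambda_j-\lambda_{j+1}$. Let $c=\lfloor\delta m\rfloor$, and note that $c\le\mu_2$. Take $B=c/\delta$, and in case A take $B'=c$. Take $d_1=\mu_1-\mu_2$, and choose the other $d_j$ so that $\delta U_j=\min(c,\mu_{j+1})$. Then (P1)--(P3) hold, and $B+B'+\sum d_j=\mu_1+c$. Let $\psi_j$ be the number in brackets in (P4). We have $\psi_j<\kappa_1+\kappa_1'+\mu_1\le\delta p$ and
\[\psi_j-d_j+1\ge\kappa_n+\kappa_n'-\delta(n-1)>0.\]
So none of the elements $\psi_j,\psi_j-1,\dots,\psi_j-d_j+1$ of $\delta\ZZ$ is divisible by $p$. This is (P4).

In scalar weight only $b=0$ is allowed. By \eqref{eq:coords}, $\sL_k\Delta_n^a=a(k+a-\frac{n+1}2)\Delta_n^{a-1}$ in the Siegel case. Iterating and using \eqref{eq:degree} gives the last assertion.
\end{proof}

\begin{rmk}
The pole order is also attained by global forms. Let $\lambda$ be primitive, and let $f$ be a local section at $\eta$ for which $\Diff_\kappa^\lambda f$ has a pole of order $N_\tau(\kappa,\lambda)$. Since $\det\omega$ is ample, some power of it has a global section $s$, nonzero at $\eta$, such that $s^pf$ is global. Then $\Diff^\lambda(s^pf)=s^p\Diff^\lambda f$. Adding a parallel weight divisible by $p$ to $\kappa$ does not change $N_\tau$.
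\end{rmk}

\section{Hecke operators and Galois representations}\label{sec:hecke}

\subsection{Classification of Hecke-equivariant operators}
Let $\xi,\xi'$ be closed points of $S$. Consider a prime-to-$p$ quasi-isogeny $\cA_\xi\to\cA_{\xi'}$ that is $\cO_F$-linear and preserves the polarizations. By the Serre--Tate theorem, it identifies the formal neighbourhoods of $\xi$ and $\xi'$, together with the automorphic bundles on them. We call a differential operator \emph{Hecke-equivariant} if all these identifications preserve it. This expresses compatibility with each branch of the prime-to-$p$ Hecke correspondences of similitude factor $1$.

We need the irreducibility theorem for the Igusa tower, in the following form. The stabilizer in $\Gamma$ of a connected component of the tower contains $\Gamma'=\prod_{\mathfrak P}\SL_{a_{\mathfrak P}}(\cO_{F,\mathfrak P})$. This is due to Hida \cite[Corollary 8.17]{Hi}; see also \cite[Theorem 8.1.1]{KS}.

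\begin{lem}\label{lem:const}
Let $c\in\FF[[q_1-1,\dots,q_d-1]]$ be invariant under $q\mapsto q^{1+p^m}$ for all large $m$. Then $c$ is constant.
\end{lem}

\begin{proof}
Put $c_i=q_i\,\partial c/\partial q_i$. Since $q_i^{1+p^m}=q_i+q_i(q_i-1)^{p^m}$, the series $\sum_i(q_i-1)^{p^m}c_i$ has order at least $2p^m$. Suppose some $c_i$ is nonzero, and take $p^m$ larger than the least order of the $c_i$. Then the terms of lowest degree coming from different $i$ involve different monomials, which is a contradiction. So $c$ is a $p$-th power. Its $p$-th root is again invariant. Repeating the argument shows that $c$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
The operator $\theta_\phi$ is constructed from the polarized $p$-divisible group with its $\cO_F$-action. So it is Hecke-equivariant. It determines $\phi$, and it commutes with all the $q^{pT}$ exactly when $\phi$ factors through $\Lambda/p\Lambda$.

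Conversely, let $D$ be Hecke-equivariant, and fix a connected component of $S$. Each group $\SL_a(\cO_F/\mathfrak P)$ contains an element with separable characteristic polynomial. For instance, take the companion matrix of $t^a+(-1)^a$ if $p\nmid a$, and of $t^a+t+(-1)^a$ if $p\mid a$. By the irreducibility theorem and Chebotarev's theorem, the component has a closed point $\xi$ whose Frobenius endomorphism $\pi$ acts by such elements on the \'etale Tate module mod $p$. Then $\pi$ generates an \'etale $\cO_F\otimes\ZZ_p$-algebra $\mathcal B$, over which the \'etale Tate module is free of rank one. Lift $\xi$ to the tower, so that $\mathcal B^\times$ becomes a subgroup of $\Gamma$. Norms from unramified extensions are surjective on units. Hence $\Gamma=\Gamma'\mathcal B^\times$.

We claim that $D$ commutes with $\mathcal B^\times$ on the formal neighbourhood of $\xi$. Let $\mathfrak O=\cO_F[\pi,\bar\pi]\subset\mathrm{End}(\cA_\xi)$, where the bar is the Rosati involution. The ring $\mathfrak O\otimes\ZZ_p$ is the product of its images on the \'etale and multiplicative parts of $\cA_\xi[p^\infty]$, and the involution exchanges the two factors. Given $b\in\mathcal B^\times$, approximate $(b,1)$ by an element $\alpha\in\mathfrak O$. Then $\alpha/\bar\alpha$ is a prime-to-$p$ quasi-isogeny that preserves the polarization, and it approximates $b$ on the \'etale part. The claim follows by continuity.

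Being a differential operator, $D$ is linear over $p^m$-th powers for some $m\ge1$. On the formal neighbourhood we can therefore write $D(q^Tv)=q^Tc(q,T)v$, where $c(q,T)$ depends only on $T$ mod $p^m$. A scalar $b\in1+p^m\ZZ_p$ acts trivially on $V$, $W$ and $\Lambda/p^m\Lambda$. So the claim gives $c(q^{b^2},T)=c(q,T)$. Every element of $1+p^m\ZZ_p$ is such a square, and Lemma~\ref{lem:const} shows that $c(q,T)=\phi(T)$ is independent of $q$.

The formula defining $\theta_\phi$ makes sense on $\Ig_m$ whether or not $\phi$ is equivariant. It agrees with $D$ on the formal neighbourhood of $\xi$, and hence on the connected component of $\Ig_m$ through $\xi$. Since $D$ comes from $S$ and $\Gamma'$ stabilizes this component, $\phi$ is $\Gamma'$-equivariant. It is $\mathcal B^\times$-equivariant by the claim. So $\phi$ is a symbol, and $D=\theta_\phi$ on the chosen component of $S$.
\end{proof}

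\subsection{Weights of cyclotomic twists}
Let $\nu$ be the similitude character, $\hat\nu$ the dual cocharacter, and $\chi$ the mod $p$ cyclotomic character. Galois representations are attached to eigenforms in the sense of \cite[Section 2.1.3]{EFGMM}. Let $\mathrm{wt}(E_\tau)$ be the weight of $E_\tau$, and put
\[\widetilde\Theta^\lambda_\kappa=\prod_{\tau\text{ indefinite}}E_\tau^{N_\tau(\kappa,\lambda)}\cdot\Diff^\lambda_\kappa .\]

\begin{coro}\label{cor:galois}
Let $f$ be a mod $p$ Hecke eigenform of weight $\kappa$ with $\Diff_\kappa^\lambda f\ne0$. Then $\widetilde\Theta^\lambda_\kappa f$ is a Hecke eigenform on $X$ of weight
\[\kappa+\lambda+\sum_\tau N_\tau(\kappa,\lambda)\,\mathrm{wt}(E_\tau).\]
If a Galois representation $\varrho$ is attached to $f$, then $(\hat\nu^{|\lambda|/2}\circ\chi)\otimes\varrho$ is attached to $\widetilde\Theta^\lambda_\kappa f$.
\end{coro}

\begin{proof}
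The form is entire by Theorem~\ref{thmA}. For a prime-to-$p$ Hecke correspondence $\varphi$, we have $T_\varphi\Diff^\lambda_\kappa=\nu(\varphi)^{|\lambda|/2}\Diff^\lambda_\kappa T_\varphi$ by \cite[Theorem 4.2.4]{EFGMM}. That result is deduced from the first-order case, so it holds in our normalization. The $E_\tau$ are compatible with prime-to-$p$ isogenies, so $\widetilde\Theta^\lambda_\kappa$ satisfies the same relation. Thus the eigensystem of $\widetilde\Theta^\lambda_\kappa f$ is that of $f$ twisted by the character $\nu^{|\lambda|/2}$. By \cite[Theorem 5.1.1]{EFGMM}, twisting an eigensystem by a character twists the attached Galois representations by the dual cocharacter composed with $\chi$.
\end{proof}

\end{document}
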